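\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{Relations among the $\kappa$ classes on the moduli space of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct universal Chow relations among the $\kappa$ classes of families of regular surfaces with $p_g>0$. The relations start near codimension $(K^2-\chi)/5$ and are a counterpart of the Faber--Zagier relations for curves. They hold exactly below codimension $p_g$ if the canonical curves are sufficiently connected, and in general up to cycles from the Hilbert scheme of curves. The proof combines localization on a space of rank 2 pairs with an analysis of the equivariant Segre series of the plane.
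\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{The $\kappa$ classes}
By a \emph{family} we mean a smooth projective morphism
$$\pi:\cS\to B$$
over a nonsingular, connected, quasi-projective complex variety, whose fibers are connected surfaces with $q=0$ and $p_g>0$. Chow groups have $\Q$-coefficients.

Let $K$ and $c_2$ be the Chern classes of $\Omega_\pi$. Grade $\Q[k,c]$ by $\deg k=1$ and $\deg c=2$. For $f$ of degree $r+2$, let
$$\kappa[f]=\pi_*f(K,c_2)\in A^r(B)\,.$$
The classes of codimension 0 are the Chern numbers of the fiber. We write $\chi=1+p_g$ and
$$\delta=K^2-\chi=\tfrac1{12}\,\kappa[11k^2-c]\,.$$
By Grothendieck--Riemann--Roch, the Chern classes $\lambda_i$ of the Hodge bundle $\mathbb{E}=\pi_*\omega_\pi$ are polynomials in the $\kappa$ classes. For example, $24\lambda_1=\kappa[kc]$.

Which polynomials in the $\kappa$ classes vanish? For curves of genus $g$, the Faber--Zagier relations \cite{PP} are an explicit system starting near codimension $g/3$. For $K3$ surfaces, the $\kappa$ classes are combinations of Noether--Lefschetz cycles, as conjectured in \cite{MOP} and proven in \cite{PY}. For surfaces of general type, the $\kappa$ classes have been studied by Donaldson \cite{Do} and Alexeev \cite{Al}. In cohomology there are Cayley--Hamilton relations, in degrees governed by the Betti numbers \cite{RW}. In the Chow ring, we know of no earlier universal relations for surfaces of general type other than consequences of Riemann--Roch. Our goal is to find the Faber--Zagier relations for surfaces.

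\subsection{A recursion}\label{rec}
The relations depend on polynomials $P_j\in\Q[k,c]$ of degree $j$. To define them, we need rational functions $V_j(\eta_1,\ldots,\eta_l)$. Set $V_j=0$ for $j<0$, set $V_0(\eta)=0$, and let
$$V_0(\eta,\xi)=\frac{-1}{4\eta\xi(\eta+\xi)^2}\,,\qquad
V_1(\eta)=-\frac{k}{4\eta^2}-\frac{k}{2\eta(\eta+1)}\,.$$
Write $\nabla_\eta=\frac1{2\eta}\frac{\partial}{\partial\eta}$. For a set of variables $J$ with $j+|J|\geq2$, define
\begin{align*}
R_j(\eta,J)={}&\sum_{a+b=j}\ \sum_{I\subset J}V_a(\eta,I)V_b(\eta,J\setminus I)
+cV_{j-2}(\eta,\eta,J)+k\nabla_\eta V_{j-1}(\eta,J)\\
&-\sum_{\xi\in J}\nabla_\xi\,\frac{V_j(\eta,J\setminus\xi)-V_j(\xi,J\setminus\xi)}{\eta^2-\xi^2}\,,\\
V_j(\eta,J)={}&\frac{R_j(\eta,J)-R_j(1,J)}{\eta(1-\eta^2)}\,.
\end{align*}
The recursion is on $j+|J|$. Finally, let
$$P_0=\frac1{405}\,,\quad P_1=\frac{2k}{15}\,,\quad P_2=\frac{11k^2-c}{48}\,,\quad
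P_j=\frac{4R_j(1)}{15(2-j)}\ \ \text{for } j\geq3\,.$$
The first step gives
$$P_3=\frac{62k^3-17kc}{64}\,.$$
At $k=0$, the recursion is the topological recursion associated with the first Painlev\'e equation \cite{EO}. We will not use this fact.

\subsection{The relations}
Let $\alpha_1,\ldots,\alpha_s$ be classes on $\cS$ of positive codimensions $d_1,\ldots,d_s$. Introduce variables $p_i$, and set
$$\alpha=\sum_ip_i\alpha_i\,,\qquad
\mathbf{p}^\sigma=\prod_ip_i^{\sigma_i}\,,\qquad
|\sigma|=\sum_i\sigma_i(5d_i-4)\,.$$
With the $P_j$ evaluated at $(K,c_2)$, define
$$\gamma=\pi_*\Big(P_2\log(1+\alpha)+\sum_{j\neq2}P_j\,(1+\alpha)^{\frac{10-5j}{4}}\Big)\,.$$
Let $[\exp(\gamma)]_{r,\sigma}$ be the codimension $r$ part of the coefficient of $\mathbf{p}^\sigma$. If the $\alpha_i$ are monomials in $K$ and $c_2$, it is a polynomial in the $\kappa$ classes. We call $(r,\sigma)$ \emph{admissible} if
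$$5r>\delta+|\sigma|\qquad\text{and}\qquad r\equiv\delta+|\sigma| \mod 4\,.$$

An effective divisor is \emph{$m$-connected} if $D\cdot D'\geq m$ whenever it is written as a sum $D+D'$ of nonzero effective divisors.

\begin{Theorem}\label{main}
Let $(r,\sigma)$ be admissible with $r<p_g$. If the canonical curves of the fibers of $\pi$ are $(2r+1)$-connected, then
$$[\exp(\gamma)]_{r,\sigma}=0\in A^r(B)\,.$$
\end{Theorem}

The connectedness condition is open. It holds for every $r$ when $\Pic$ is generated by $K$. Operational classes can be tested on nonsingular bases, so the $\kappa$ relations of Theorem \ref{main} hold in the operational Chow ring of the corresponding open part of the moduli stack of surfaces, however singular it may be.

The relations are nontrivial. For $\sigma=0$ and $r>0$, every generator $\kappa[k^ac^b]$ of codimension $r$ appears with nonzero coefficient (Proposition \ref{nonzero}).

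\subsection{Correction terms}
Theorem \ref{main} follows from a result valid for all families and all codimensions. Let
$$\rho:\Div\to B$$
be the relative Hilbert scheme of effective divisors. It carries a virtual class of relative dimension $D(D-K)/2$, see \cite{DKO}. The loci where $D=0$ and where $D$ is canonical are connected components. Let
$$\I\subset A^*(B)$$
be the ideal generated by $\lambda_{p_g}$ and the classes $\rho_*(\zeta\cap[T]^{vir})$, where $T$ is any \emph{other} connected component of $\Div$ and $\zeta$ is an operational class on $T$. The components which do not dominate $B$ lie over Noether--Lefschetz loci.

\begin{Theorem}\label{general}
For every family and every admissible $(r,\sigma)$,
$$[\exp(\gamma)]_{r,\sigma}\in\I\,.$$
\end{Theorem}

For curves, the $\kappa$ classes above codimension $g/3$ are decomposable in the Chow ring \cite{Io}. Theorem \ref{general} has a similar consequence.

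\begin{Theorem}\label{gen}
If the fibers are minimal of general type, the image of the $\kappa$ ring in $A^*(B)/\I$ is generated by the $\kappa$ classes of codimension at most $K^2-\chi+13$.
\end{Theorem}

\subsection{Examples}
Let $K^2=\chi+1$ and $p_g\geq2$, and let the canonical curves be 3-connected. The case $(r,\sigma)=(1,0)$ of Theorem \ref{main} is $\kappa[P_3]=0$, or
\begin{equation}\label{slope}
31\,\kappa[k^3]=204\,\lambda_1\,.
\end{equation}

We can test \eqref{slope} on the complete intersections of type $(3,4)$ in $\mathbb{P}(1,1,1,1,2)$, which have $K^2=6$ and $\chi=5$. Take a family in a weighted projective bundle with coordinates of classes $H+v_i$ and $2H$, and equations of classes $3H+e$ and $4H$. With $v=\sum v_i$, we find $K=H+e-v$ and $\pi_*H^3=2e-6v$. Hence
$$\kappa[k^3]=20e-24v\,,\qquad\lambda_1=4e-5v\,.$$
The Euler and conormal sequences give
$$\pi_*c_3(\Omega_\pi)=196e-276v=204\,\lambda_1-31\,\kappa[k^3]\,.$$
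The left side vanishes since $\Omega_\pi$ has rank 2, in agreement with \eqref{slope}.

For $K3$ surfaces, $\delta=-2$. If $H$ is a polarization and $\alpha=pH$, the coefficient of $p^3$ in codimension 1 gives
$$\pi_*(H^3)-\frac{H^2}{8}\,\pi_*(Hc_2)\in\I\,,$$
in agreement with \cite{MOP,PY}.

\subsection{Limitations}
We do not claim that the relations are complete. The correction terms of Theorem \ref{general} are not computed, and the boundary of the space of stable surfaces is not considered. An admissible codimension below $p_g$ exists only if $K^2<6\chi$. For the remaining surfaces, our relations are proven only modulo $\I$.

\subsection{Plan of the paper}
Section \ref{pairs} derives a vanishing by localization on a space of rank 2 pairs. Modulo $\I$, only two terms survive. The Segre series of $\C^2$ is studied in Section \ref{plane}, and both terms are expressed through it in Section \ref{wick}. In Section \ref{trans}, the vanishing is moved to a singular point of the series, where the leading coefficients give Theorems \ref{main} and \ref{general}. Nontriviality and Theorem \ref{gen} are proven in Section \ref{cons}.

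\subsection{Earlier work}
The closest result concerns a single surface. Mari\~no, Moore, and Peradze \cite{MMP} predicted sum rules for Seiberg--Witten invariants from regularity at a superconformal point. G\"ottsche, Nakajima, and Yoshioka \cite{GNY2} derived them for projective surfaces from Mochizuki's formula \cite{Mo}. The singular point of Section \ref{trans} is that superconformal point. The numerical problem involves only the leading terms of the equivariant expansion. A family involves all of them, and the higher terms produce the relations.

The space of pairs is a relative form of the master space of \cite{OST}. The use of Hilbert scheme integrals to find $\kappa$ relations was proposed for $K3$ surfaces in \cite{MOP}. Isolating an extremal coefficient by a change of variables and a varying degree is a technique of Ionel \cite{Io} and Pandharipande--Pixton \cite{PP}.

\section{Pairs}\label{pairs}

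\subsection{Properness}
Fix a $\pi$-ample line bundle $M$ and an integer $n$ with $4n<M^2$. Degrees on the fibers are taken with respect to $M$. A \emph{pair} on a fiber consists of
\begin{enumerate}
\item[(i)] a torsion-free sheaf $E$ of rank 2 with $c_2(E)=n$ and an isomorphism $\epsilon:\det E\cong M$,
\item[(ii)] a nonzero section $s$ of $E$ whose saturation has degree less than $M^2/2$.
\end{enumerate}
By Bogomolov's inequality, $E$ always has a saturated rank 1 subsheaf of degree greater than $M^2/2$.

\begin{Proposition}\label{proper}
The pairs are parameterized by an algebraic space $Q_n$ which is proper over $B$.
\end{Proposition}

\begin{proof}
The degree condition fails exactly when $E/s$ has a rank 1 torsion-free quotient of degree at most $M^2/2$. By Grothendieck's boundedness lemma and the properness of Quot schemes, the condition is open. The saturation of $s$ gives a sequence
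$$0\to I_{Z_1}(D)\to E\to I_{Z_2}\otimes M(-D)\to0$$
with $D\geq0$ of bounded degree and $|Z_1|+|Z_2|=n-D(M-D)$. Hence the pairs are bounded. An automorphism of a pair differs from the identity by a map from the quotient to the subsheaf. Such a map vanishes by degree. So $Q_n$ is an algebraic space of finite type.

We check the valuative criterion. Consider a pair over the fraction field of a discrete valuation ring over $B$. Let $F\subset E$ be the destabilizing subsheaf. By (ii), $s$ does not lie in $F$. Let $O$ be the local ring of the total space at the generic point of the special fiber.

As in \cite{La}, the flat extensions of $E$ with torsion-free special fiber correspond to the $O$-lattices $\Lambda$ in the generic stalk of $E$: the extension is the sheaf of sections of $E$ which lie in $\Lambda$. The isomorphism $\epsilon$ extends if and only if it identifies $\wedge^2\Lambda$ with $M\otimes O$. The section extends with nonzero reduction if and only if it is primitive in $\Lambda$.

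The reduction of $F$ is a subsheaf of the special fiber of degree greater than $M^2/2$. Therefore (ii) holds on the special fiber if and only if the reductions of $s$ and $F$ are generically independent. Exactly one lattice satisfies the three conditions:
$$\Lambda=Os\oplus Ov\,,$$
where $v$ lies in the generic stalk of $F$ and $\epsilon(s\wedge v)$ generates $M\otimes O$.
\end{proof}

\subsection{Obstruction theory}
The derived stack of perfect complexes with fixed determinant \cite{STV} gives $Q_n$ a derived structure. The tangent complex relative to $B$ is the cone of
$$R\pi_*R\mathcal{H}om(E,E)_0\longrightarrow R\pi_*E\,.$$
Its fibers have no cohomology in degree $-1$, since pairs have no automorphisms. The cohomology in degree 2 is dual to the kernel of
$$\mathrm{Hom}(E,\omega)\to\mathrm{Hom}(E,E\otimes\omega)_0\,,\qquad\phi\mapsto(s\otimes\phi)_0\,.$$
The kernel is zero because a $2\times2$ matrix of rank 1 is not scalar. We obtain a perfect obstruction theory. By Riemann--Roch, the relative virtual dimension is
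$$3n-N\,,\qquad N=\chi(M\otimes\omega)\,.$$

\subsection{Fixed loci}
Let $\C^*$ scale $\epsilon$. We choose the equivariant parameter $u$ so that $s$ is invariant and $\det E=M\otimes[u]$. Here $[u]$ is the trivial line bundle of weight $u$.

On the fixed locus, $E$ splits by weight as
$$E=E_1\oplus E_2\,,\quad E_i=I_{Z_i}\otimes L_i\,,\quad
L_1=\oh(\cD)\,,\quad L_2=M\otimes L_1^{-1}\otimes[u]\,,$$
where $s$ is a section of $E_1$ with divisor $\cD$. The fixed locus is therefore the union of the zero loci of the tautological sections of $L_1^{[n_1]}$ on
$$T\times_B\cS^{[n_1]}\times_B\cS^{[n_2]}\,,\qquad n_1+n_2=n-D(M-D)\,.$$
Here $T$ runs over the components of $\Div$ of degree less than $M^2/2$.

The description also holds for the derived structures, since the derived stack of rank 1 torsion-free sheaves is the product of the derived Picard stack and the smooth Hilbert scheme of points. Hence the fixed virtual class pushes forward to the product of $e(L_1^{[n_1]})$ and the pull-back of $[T]^{vir}$, as in \cite{Mo}. The virtual normal bundle is
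$$R\pi_*\big(E_2-R\mathcal{H}om(E_1,E_2)-R\mathcal{H}om(E_2,E_1)\big)\,.$$

We insert the class $\exp\big(-\frac13\pi_*(\alpha\,c_2(E))\big)$. On the fixed locus,
$$c_2(E)=[Z_1]+[Z_2]+c_1(L_1)c_1(L_2)\,.$$
Let $N_{ij}=R\pi_*\big(L_i^{-1}L_j-R\mathcal{H}om(E_i,E_j)\big)$. The localization integrand is then $C_T\cdot\Psi$, where
\begin{align*}
\Psi&=\frac{e(L_1^{[n_1]})\,e(L_2^{[n_2]})}{e(N_{12}+N_{21})}\,
\exp\Big(-\tfrac13\pi_*\big(\alpha[Z_1]+\alpha[Z_2]\big)\Big)\,,\\
C_T&=e\big(R\pi_*(L_1^{-1}L_2+L_2^{-1}L_1-L_2)\big)\,
\exp\Big(-\tfrac13\pi_*\big(\alpha\,c_1(L_1)c_1(L_2)\big)\Big)\,.
\end{align*}
At $u=1$, the factor $C_T$ is an invertible class on $T$ which does not depend on $n$.

\subsection{Vanishing}
Theorem \ref{general} is empty if $1\in\I$, so we assume $1\notin\I$. Fix an order $o$ of truncation and let
$$\cA=\big(A^*(B)/\I\big)[p_1,\ldots,p_s]\big/(p_1,\ldots,p_s)^{o+1}\,.$$
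Then $\cA=\Q\oplus\nn$, where $\nn$ is the nilpotent ideal generated by the $p_i$ and the classes of positive codimension.

For a line bundle $L_1$ on $\cS$, let $\Psi_n(L_1)\in\cA$ be the sum over $n_1+n_2=n$ of the push-forwards of $\Psi$ to $B$, evaluated at $u=1$. Let
$$A=K\cdot(M-K)\in\mathbb{Z}\,.$$

\begin{Proposition}\label{first}
Suppose $2K\cdot M<M^2$. There is a unit $C\in\cA$, independent of $n$, for which
$$\Psi_n(\oh)+C\,\Psi_{n-A}(\omega_\pi)=0$$
whenever $3n>N+o\sum d_i$ and $4n<M^2$. For $K3$ fibers, the second term is omitted.
\end{Proposition}

\begin{proof}
By Proposition \ref{proper}, the coefficient of $\mathbf{p}^\sigma$ in the equivariant push-forward of the insertion against $[Q_n]^{vir}$ lies in $A^*(B)[u]$. Its degree $\sum\sigma_id_i-(3n-N)$ is negative, so it vanishes.

We compute the push-forward by virtual localization \cite{GP}, in the form of \cite{CKL} which requires no global embedding. Every component $T$ contributes an element of $\I$ except for the two where $D=0$ or $D$ is canonical. These two coincide exactly for $K3$ fibers.

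The component $D=0$ is $B$ and is unobstructed. The canonical component is $\mathbb{P}(\mathbb{E})$, with $L_1=\omega_\pi\otimes\oh(1)$ and obstruction bundle
$$\mathrm{Ob}=\ker\big(\mathbb{E}^\vee\to\oh(1)\big)\,.$$
Since $c_1(\oh(1))\,e(\mathrm{Ob})=\pm\lambda_{p_g}$, we may replace $L_1$ by $\omega_\pi$ in the integrand. Finally, $e(\mathrm{Ob})$ pushes forward to $(-1)^{p_g-1}$.
\end{proof}

\subsection{The ideal $\I$}

\begin{Lemma}\label{ideal}
If $r<p_g$ and the canonical curves of the fibers are $(2r+1)$-connected, then $\I$ is zero in codimension $r$.
\end{Lemma}

\begin{proof}
Let $T$ be a component occurring in the definition of $\I$. Suppose $K-D$ is effective at some point of $T$. Then $D(K-D)>2r$, so $[T]^{vir}$ has relative dimension less than $-r$ and contributes nothing in codimension at most $r$.

Otherwise, $H^2(\oh(D))=0$ at every point of $T$. Since $\pi^*$ is injective on Chow groups, we may change base to $\cS$ and assume the family has a section. Let $\Pic$ be the derived space of line bundles trivialized along the section. Its tangent complex over $B$ is $R^2\pi_*\oh[-1]$, so $[\Pic]^{vir}$ is a cycle of dimension $\dim B-p_g$.

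The map $T\to\Pic$ has tangent complex $\mathrm{Cone}(\oh\to R\pi_*\oh(\cD))$, which is perfect in degrees 0 and 1. By functoriality \cite{Ma}, $[T]^{vir}$ is the virtual pull-back of $[\Pic]^{vir}$. Hence $\rho_*(\zeta\cap[T]^{vir})$ is supported in codimension at least $p_g>r$.
\end{proof}

\section{The Segre series of the plane}\label{plane}

\subsection{Statement}
Let a torus act on $\C^2$ with cotangent weights $e_1,e_2$. Set $k=e_1+e_2$ and $c=e_1e_2$. Define
$$Z(z,m,k,c)=\sum_{n\geq0}z^n\int_{\Hilb^n(\C^2)}\frac1{e(\oh^{[n]}\otimes[m+2k])}\,,\qquad F=c\log Z\,.$$
We will use the change of variables
\begin{equation}\label{change}
\beta=\frac2{3-x^2}\,,\qquad z=\frac{(x^2-1)\beta^3}{4}\,,
\end{equation}
with $z=0$ corresponding to $x=1$. Then
$$\theta=z\frac{d}{dz}=\frac{(x^2-1)(3-x^2)}{4x^3}\frac{d}{dx}\,.$$

\begin{Proposition}\label{struct}
There is an expansion
$$F=\sum_{j\geq0}m^{2-j}F_j(z/m^3)$$
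with $F_j\in z\,\Q[k,c][[z]]$ homogeneous of degree $j$ in $k,c$. We have
\begin{gather*}
\theta F_0=\frac{(x^2-1)(x^2+3)}{4(3-x^2)^2}\,,\qquad
\theta F_1=\frac k2-\frac{kx}{3-x^2}\,,\\
\theta F_2=-\frac{(11k^2-c)(1-x^2)^2}{16x^4}-\frac{k^2(1-x^2)}{x^2}\,.
\end{gather*}
For $j\geq3$,
$$\theta F_j=-\beta^{2-j}(1-x^2)\,x^{6-5j}\,g_j(x)\,,$$
where $g_j$ is a polynomial in $x$ with constant term $R_j(1)$.
\end{Proposition}

We record two consequences. First, by integration,
\begin{equation}\label{laurent}
F_j\in\Q[k,c][x,x^{-1}]+\Q[k,c]\log x\qquad\text{for }j\geq3\,.
\end{equation}
Second, the part of $F(z,1+\mu,k,c)$ of degree 2 in $\mu,k,c$ is
$$\tfrac{\mu^2}{2}(2-3\theta)(1-3\theta)F_0+\mu(1-3\theta)F_1+F_2\,.$$
By applying $\theta$ and comparing values at $x=1$, we see that it equals
\begin{equation}\label{lehn}
\Big(\frac{\mu^2+3\mu k}{2}+\frac{13k^2+c}{12}\Big)\log\beta
+\mu k\log\frac{1+x}2+\frac{11k^2-c}{12}\log x\,.
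\end{equation}
This is Lehn's formula \cite{Le}, proven in \cite{MOP,MOP2,Vo}.

\subsection{Virasoro constraints}
We recall Lehn's calculation \cite{Le} in the equivariant form of \cite{OP}. The Nakajima operators identify the sum of the localized equivariant cohomologies of the $\Hilb^n(\C^2)$ with the polynomial ring in $t_1,t_2,\ldots$, where $t_i$ has weight $i$. Let $\partial_i=i\,\partial/\partial t_i$.
\begin{enumerate}
\item[$\bullet$] The unit of $\Hilb^n$ is $t_1^n/n!$, and integration is evaluation at $t=(1/c,0,0,\ldots)$.
\item[$\bullet$] Multiplication by $t_1$ is $\psi_*\phi^*$, where $\phi$ and $\psi$ project the nested Hilbert scheme to $\Hilb^{n-1}$ and $\Hilb^n$.
\item[$\bullet$] Multiplication by $c_1(\oh^{[n]})$ is the operator $\mathsf{D}$ given by
$$2\mathsf{D}=k\sum_i(i-1)t_i\partial_i+\sum_{i,j}\big(c\,t_it_j\partial_{i+j}-t_{i+j}\partial_i\partial_j\big)\,.$$
\end{enumerate}
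Let $\tau_n=1/e(\oh^{[n]}\otimes[m+2k])$ and $\tau=\sum\tau_n$. For $i\geq1$, let
$$\mathsf{L}_i=\big(m+(i+1)k\big)\partial_i+c\sum_jt_j\partial_{i+j}-\sum_{a+b=i}\partial_a\partial_b-\delta_{i,1}\,.$$
In the language of Jack polynomials, the next result is due to Bonzom, Chapuy, and Do{\l}\c{e}ga \cite{BCD}. We include a proof to fix the normalization.

\begin{Lemma}\label{vir}
$\mathsf{L}_i\tau=0$ for all $i\geq1$.
\end{Lemma}

\begin{proof}
Let $w=\psi^*c_1(\oh^{[n]})-\phi^*c_1(\oh^{[n-1]})$. Then
$$\phi^*\tau_{n-1}=(m+2k+w)\,\psi^*\tau_n\,.$$
The formulas above give $\psi_*1=n$ and $\psi_*w=2c_1(\oh^{[n]})$. Hence
$$t_1\tau_{n-1}=\big(n(m+2k)+2\mathsf{D}\big)\tau_n\,,$$
which is the equation $\sum_jt_j\mathsf{L}_j\tau=0$.

A direct calculation gives $[\mathsf{L}_i,\mathsf{L}_j]=c(i-j)\mathsf{L}_{i+j}$. Let $v_i=\mathsf{L}_i\tau$. Applying $\mathsf{L}_i$ to the equation, we find
$$\sum_j[\mathsf{L}_i,t_j]v_j+c\sum_j(i-j)t_jv_{i+j}+\sum_jt_j\mathsf{L}_jv_i=0\,.$$
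Suppose $n$ is minimal such that some $v_i$ has a nonzero component of weight $n-i$. These components form a finite vector. The vector is killed by the sum of $mn\cdot\mathrm{Id}$ and a matrix independent of $m$. Since $m$ is an indeterminate, this is impossible.
\end{proof}

\subsection{Loop equations}
Set $m=1$ and $f(t)=c\log\tau(t/c)$, so that $F=f(z,0,0,\ldots)$. Lemma \ref{vir} becomes
\begin{equation}\label{feq}
\big(1+(i+1)k\big)\partial_if+\sum_jt_j\partial_{i+j}f
-\sum_{a+b=i}\big(\partial_af\,\partial_bf+c\,\partial_a\partial_bf\big)=\delta_{i,1}\,.
\end{equation}
Given the parts of $f$ of weight less than $n$, this is a linear system for the derivatives of the part of weight $n$. The system is unipotent at $k=c=0$. Hence $f$ has coefficients in $\Q[[k,c]]$, and the expansion of Proposition \ref{struct} follows by homogeneity.

Define the power series
$$W(X_1,\ldots,X_l)=\sum_{i_1,\ldots,i_l\geq1}(\partial_{i_1}\cdots\partial_{i_l}f)(z,0,0,\ldots)\,X_1^{i_1}\cdots X_l^{i_l}\,.$$
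Let $W_j$ be the part of degree $j$ in $k,c$, and let $\vartheta_X=X\,\partial/\partial X$. Differentiating \eqref{feq} yields
\begin{multline}\label{loop}
\Big(1+\frac zX+k(\vartheta_X+1)\Big)W(X,J)-\sum_{I\subset J}W(X,I)W(X,J\setminus I)-cW(X,X,J)\\
+\sum_{X'\in J}\vartheta_{X'}\frac{X'W(X,J\setminus X')-XW(J)}{X-X'}-\delta_{J,\emptyset}X=\mathsf{C}(J)\,.
\end{multline}
Here $\mathsf{C}(J)$ is independent of $X$, and $\mathsf{C}(\emptyset)=\theta F$.

Equations of this type are familiar from $\beta$-ensembles \cite{CE} and monotone Hurwitz numbers \cite{GGN,CDO}. We solve \eqref{loop} directly. Let $\eta\in\Q[[z,X]]$ be the series with constant term 1 satisfying
$$X=\tfrac14\beta^2(1-\eta^2)\,.$$
Then $\vartheta_X=-(1-\eta^2)\nabla_\eta$. In degree 0 with $J=\emptyset$, the solution is
$$W_0(X)=\frac\beta2(1-\eta)\Big(1+\frac{x^2-1}{2(1+\eta)}\Big)\,.$$
Indeed, this series is divisible by $X$, and for
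$$Y=1+\frac zX-2W_0=\frac{\beta\eta(x^2-\eta^2)}{1-\eta^2}$$
the expression $Y^2-(1+z/X)^2+4X$ is independent of $X$. The solution is unique by induction on the powers of $z$ and $X$. Its linear term in $X$ gives $\theta F_0$.

For $(j,J)\neq(0,\emptyset)$, the degree $j$ part of \eqref{loop} has the form
$$Y\,W_j(X,J)=\mathsf{C}_j(J)+\mathsf{R}_j(X,J)\,,$$
where $\mathsf{R}_j$ involves only series with smaller $j+|J|$. The substitution $\eta=x$ sends $X$ to an element of $z\Q[[z]]$ and kills the left side. Therefore
\begin{equation}\label{solve}
\mathsf{C}_j=-\mathsf{R}_j|_{\eta=x}\,,\qquad W_j=\frac{\mathsf{R}_j-\mathsf{R}_j|_{\eta=x}}{Y}\,.
\end{equation}
The first two cases are
\begin{align}
W_0(X,X')&=-\frac{(1-\eta^2)(1-\xi^2)}{4\eta\xi(\eta+\xi)^2}\,,\label{w02}\\
W_1(X)&=-k(1-\eta^2)\Big(\frac1{4\eta^2}+\frac1{2\eta(\eta+x)}\Big)\,,\label{w11}
\end{align}
where $\xi$ corresponds to $X'$. The values of $\theta F_1$ and $\theta F_2$ follow from \eqref{solve} and
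$$\mathsf{R}_1=-k(\vartheta_X+1)W_0\,,\qquad
\mathsf{R}_2=W_1^2+cW_0(X,X)-k(\vartheta_X+1)W_1\,.$$

\subsection{Proof of Proposition \ref{struct}}
Only the last statement remains. Let $\mathcal{R}_l$ be the $\Q[k,c]$-algebra generated by
$$x^{\pm1}\,,\quad\eta_i^{\pm1}\,,\quad(\eta_i+x)^{-1}\,,\quad(\eta_i+\eta_{i'})^{-1}\qquad(1\leq i,i'\leq l)\,.$$
We grade $\mathcal{R}_l$ by the total degree in $x$ and the $\eta_i$. These algebras are preserved by derivatives, by the substitutions $\eta_i=\eta_{i'}$ and $\eta_i=x$, and by the corresponding divided differences.

We claim that, for $j+l\geq2$,
$$W_j(X_1,\ldots,X_l)=\beta^{2-j-l}\prod_i(1-\eta_i^2)\cdot U_j\,,$$
where $U_j\in\mathcal{R}_l$ has no terms of degree less than $10-5j-7l$, and the part of that degree equals $V_j$ at $x=1$. The case $j+l=2$ is \eqref{w02} and \eqref{w11}.

Let $j+l\geq3$. Then $\mathsf{R}_j$ does not involve $W_0(X)$. By induction, each of its four types of terms is $\beta^{3-j-l}\prod(1-\eta_i^2)$ times an element of $\mathcal{R}_l$ with no terms of degree less than $13-5j-7l$. For the last type, we use that the fraction in \eqref{loop} is
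$$(1-\eta^2)(1-\xi^2)\,\frac{U_j(\eta,\ldots)-U_j(\xi,\ldots)}{\xi^2-\eta^2}$$
times the remaining factors. In lowest degree, $1-\eta^2$ becomes 1, while $\vartheta_X$ and $\vartheta_X+1$ both become $-\nabla_\eta$. So the lowest part at $x=1$ is the function $R_j$ of Section \ref{rec}.

The second formula of \eqref{solve} now proves the claim. The first formula, with $l=1$, gives the stated form of $\theta F_j$. \qed

\section{Wick form}\label{wick}

\subsection{Duality}
Let $\mathsf{N}(q,a_1,a_2,k,c)$ be the sum of the integrals of $q^{n_1+n_2}\Psi$ over the spaces $\Hilb^{n_1}(\C^2)\times\Hilb^{n_2}(\C^2)$, with $\alpha=0$ and $L_i=[a_i]$.

\begin{Lemma}\label{dual}
We have
$$\mathsf{N}(q,0,m+k,k,c)=Z(-q,m,k,c)\,,\qquad
\mathsf{N}(q,k,m,k,c)=Z(-q,m,-k,c)\,.$$
\end{Lemma}

\begin{proof}
If $a_1=0$, then $e(L_1^{[n_1]})=0$ unless $n_1=0$. In that case $N_{12}=L_2^{[n_2]}$ and, by Serre duality, $N_{21}=(\oh^{[n_2]}\otimes[a_2+k])^\vee$. The first equality follows.

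For the second, let $M(2,n)$ be the moduli space of framed rank 2 sheaves on the plane, with framing weights $a_1,a_2$ and tautological rank $n$ bundle $\mathcal{V}$. Localization for the framing torus gives
$$\mathsf{N}=\sum_nq^n\int_{M(2,n)}e(\mathcal{V})\,.$$
We use a theorem of Ohkawa \cite{Oh}: under $(e_1,e_2)\mapsto(-e_1,-e_2)$, the series
$$\sum_nq^n\int_{M(2,n)}\prod_{i=1}^4e\big(\mathcal{V}\otimes[m_i+k/2]\big)$$
is multiplied by a power of $1-q$ whose exponent is affine linear in the $m_i$. Set $m_2=m_3=m_4$, replace $q$ by $q/m_2^3$, and let $m_2\to\infty$. The multiplier tends to 1. Setting $m_1=-k/2$ in the resulting identity gives
$$\mathsf{N}(q,a_1,a_2,k,c)=\mathsf{N}(q,a_1-k,a_2-k,-k,c)\,.$$
The second equality now follows from the first.
\end{proof}

\subsection{Exponentiation}
Let $\mu=c_1(M)-K$, and define
$$\Phi_\pm=\exp\Big(\pi_*F\big(ze^{-\alpha/3},\,1+\mu,\,\pm K,\,c_2\big)\Big)\in\cA[[z]]\,.$$

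\begin{Lemma}\label{expo}
$\displaystyle\sum_n(-z)^n\Psi_n(\oh)=\Phi_+$ and $\displaystyle\sum_n(-z)^n\Psi_n(\omega_\pi)=\Phi_-$.
\end{Lemma}

\begin{proof}
We apply the recursion of Ellingsrud, G\"ottsche, and Lehn \cite{EGL}, in the form for two Hilbert schemes used in \cite{GNY1}. By Grothendieck--Riemann--Roch, each homogeneous part of $\Psi$ is pushed forward from a space
$$\cS^{[n_1]}\times_B\cS^{[n_2]}\times_B\cS^l\,,$$
where it is a polynomial in the Chern classes of the universal ideals and the classes $K,c_2,\mu,\alpha_i$ on the factors $\cS$.

The recursion trades a point of a Hilbert scheme for a factor $\cS$ and preserves this class of polynomials. It uses only the description of the nested Hilbert scheme as the projectivization of the universal ideal, and the exact sequence comparing the two ideals. Hence it is valid in Chow, in families, and equivariantly. It ends with a polynomial in diagonals and in classes pulled back from the factors. So each homogeneous part of $\Psi_n$ is a universal polynomial in the push-forwards $\pi_*g$, where $g$ is a monomial in $K,c_2,\mu,\alpha_i$.

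To determine the polynomial, take a disjoint union of copies of $\C^2$. Give the torus weights, $\mu$, and the $\alpha_i$ independent values on each copy, and define push-forward by localization. The generating series is a product over the copies. The insertion replaces $z$ by $ze^{-\alpha/3}$ on each. Here $\pi_*g$ is the sum of $g/c$ over the copies, so the stated formulas hold by Lemma \ref{dual}.

The functions $g/c$ are linearly independent. Hence no nonzero polynomial in these sums vanishes for every number of copies. The formulas therefore hold universally.
\end{proof}

\subsection{Closed form}
From now on, $M$ is the $\nu^{th}$ power of a fixed $\pi$-ample bundle and $\nu$ is large. A quantity is \emph{bounded} if it is bounded independently of $\nu$. We have $N=M^2/2+O(\nu)$. For $K3$ fibers, $A=0$. Otherwise, $K$ is effective and nonzero, so $A$ grows linearly in $\nu$.

\begin{Lemma}\label{closed}
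After the change of variables \eqref{change},
$$\Phi_+=\beta^N\Big(\frac{x+1}2\Big)^Ax^{\delta+\varrho_+}\,G_+(x)\,,\qquad
z^A\Phi_-=\beta^N\Big(\frac{x-1}2\Big)^Ax^{\delta+\varrho_-}\,G_-(x)\,.$$
Here $\varrho_\pm\in\nn$ and $G_\pm\in1+\nn\otimes\mathcal{G}$, where
$$\mathcal{G}\subset\Q\big[x,x^{-1},(3-x^2)^{-1}\big]$$
is a finite dimensional space independent of $\nu$.
\end{Lemma}

\begin{proof}
By Proposition \ref{struct},
\begin{equation}\label{taylor}
F(ze^{-\alpha/3},1+\mu,k,c)=\sum_j(1+\mu)^{2-j}\exp\Big(-\big(\tfrac\alpha3+3\log(1+\mu)\big)\theta\Big)F_j\,.
\end{equation}
After $\pi_*$, only boundedly many derivatives of boundedly many $F_j$ occur. Split the result according to $\cA=\Q\oplus\nn$. The $\Q$-part is given by \eqref{lehn} and yields the explicit factors.

The undifferentiated terms with $j\leq2$ contribute only to the $\Q$-part. All derivatives $\theta^iF_j$ with $i>0$ have coefficients in $\Q[x,x^{-1},(3-x^2)^{-1}]$. By \eqref{laurent}, so do the undifferentiated terms with $j\geq3$, up to multiples of $\log x$. These multiples define $\varrho_\pm$.
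\end{proof}

Let $\Phi=\Phi_++C(-z)^A\Phi_-$, with the second term omitted for $K3$ fibers. By Lemma \ref{closed}, both terms extend to the half-plane $\mathrm{Re}\,x>0$.

\begin{Proposition}\label{second}
There is an interval $\mathcal{J}$ of $M^2/12+O(\nu)$ integers such that, for $n\in\mathcal{J}$,
$$\operatorname*{Res}_{x=1}\ \Phi\,\frac{dz}{z^{n+1}}=0\,.$$
For these $n$, both summands of the form are regular at $x=\pm\sqrt3$ and are $O(|x|^{-2})\,dx$ at infinity.
\end{Proposition}

\begin{proof}
By Lemma \ref{closed}, the summands have order at least $3n-N-b$ at $\pm\sqrt3$, with $b$ bounded. Since $2N-A-\delta=M^2+3\chi$, they are $O(|x|^{4n-M^2+b})\,dx$ at infinity. Enlarge $b$ and let $\mathcal{J}$ be defined by
$$3n>N+b\,,\qquad4n<M^2-b\,.$$
The residue vanishes by Proposition \ref{first} and Lemma \ref{expo}.
\end{proof}

\section{Transformation}\label{trans}

\subsection{Parity}
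The function $z(x)$ has a critical point at $x=0$, with critical value $z_0=-2/27$. We will move the residue of Proposition \ref{second} to this point. The unit $C$ need not be computed: the number of equations grows quadratically in $\nu$, while the number of possible zeros below grows only linearly.

\begin{Lemma}\label{even}
$\Phi(e^{\pi i}x)=\Phi(x)$.
\end{Lemma}

\begin{proof}
After applying a $\Q$-linear functional on $\cA$, we may treat $\Phi$ as a scalar function which is real on the positive axis. Choose a bounded integer $b$ so that $(z-z_0)^b\Phi$ tends to 0 at $x=0$. By Proposition \ref{second}, the form
$$(z-z_0)^b\,\Phi\,\frac{dz}{z^{n+1}}$$
has zero residue at $x=1$ for $n$ in an interval of length $|\mathcal{J}|-b$. It has no other pole in the right half-plane. Move the contour to the imaginary axis. Since $z$ is even in $x$, we obtain
\begin{equation}\label{moments}
\int_0^\infty\mathrm{Im}\,\Phi(it)\,\frac{(z(it)-z_0)^b}{z(it)^{n+1}}\ dz(it)=0\,.
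\end{equation}
The function $z(it)=-2(1+t^2)/(3+t^2)^3$ increases strictly from $z_0$ to 0.

By Lemma \ref{closed}, $\mathrm{Im}\,\Phi(it)$ is a positive function times a real polynomial in $t$ and $\log t$. The degree in $t$ is $A+O(1)$, and the degree in $\log t$ is bounded. By Rolle's theorem, a nonzero real exponential polynomial with $d$ coefficients has fewer than $d$ real zeros. Taking $\log t$ as the variable, we see that $\mathrm{Im}\,\Phi(it)$ either vanishes identically or has $O(\nu)$ positive zeros.

In the second case, choose a polynomial in $1/z$ of degree $O(\nu)$ which changes sign exactly where $\mathrm{Im}\,\Phi(it)$ does. For large $\nu$, a linear combination of the equations \eqref{moments} then has a nonzero integrand of constant sign, a contradiction. Hence $\Phi(it)=\Phi(-it)$, and the result follows by analytic continuation.
\end{proof}

\begin{Lemma}\label{conj}
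The function $\Phi_+$ is rational in $x$, and
$$\Phi(x)=\Phi_+(x)+\Phi_+(-x)\,.$$
For $K3$ fibers, the right side equals $2\Phi(x)$ instead.
\end{Lemma}

\begin{proof}
By Lemma \ref{even}, $\Phi$ is single valued and even. For $K3$ fibers, this gives $\varrho_+=0$ and the result.

In the other case, single valuedness means
$$(e^{2\pi i\varrho_+}-1)\,\Phi_++(e^{2\pi i\varrho_-}-1)\,C(-z)^A\Phi_-=0\,.$$
Suppose both $\varrho_\pm$ lie in $\nn^l$, and reduce modulo $\nn^{l+1}$. Since $(x+1)^A$ and $(x-1)^A$ are linearly independent and $C$ is a unit, both $\varrho_\pm$ lie in $\nn^{l+1}$. Hence $\varrho_\pm=0$.

We may now write the two summands of $\Phi$ as $\beta^N(1+x)^AH_+(x)$ and $\beta^N(1-x)^AH_-(x)$. The components of $H_\pm$ lie in the fixed finite dimensional space $x^\delta(\Q+\mathcal{G})$. Since $\Phi$ is even,
$$(1+x)^A\big(H_+(x)-H_-(-x)\big)=(1-x)^A\big(H_+(-x)-H_-(x)\big)\,.$$
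So $H_+(x)-H_-(-x)$ vanishes to order $A$ at $x=1$. For large $\nu$, it is therefore zero.
\end{proof}

\subsection{The residue at $x=0$}
Near $x=0$, we use the variable
$$y=-3\log(z/z_0)=x^4+\tfrac89x^6+\ldots$$
and the local coordinate $v=y^{1/4}=x+O(x^3)$.

\begin{Proposition}\label{third}
For every power series $g(y)$ with coefficients in $\cA\otimes\mathbb{R}$,
$$\operatorname*{Res}_{v=0}\ g(y)\,\Phi_+\,dy=0\,.$$
\end{Proposition}

\begin{proof}
For $n\in\mathcal{J}$, the rational form $\Phi_+\,dz/z^{n+1}$ has poles only at $x=0$ and $x=\pm1$. By Lemma \ref{conj} and Proposition \ref{second}, the residues at $\pm1$ sum to zero. Hence the residue at 0 vanishes.

The functions $z^{-n}=z_0^{-n}e^{ny/3}$ for $n\in\mathcal{J}$ span the power series in $y$ modulo $y^{|\mathcal{J}|}$. The order of the pole of $\Phi_+$ at 0 is bounded, so this suffices.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}
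Fix a large $\nu$. Since $\theta=-3\,d/dy$, Proposition \ref{struct} gives the following expansions as $x\to0$ along the positive axis, with $\beta_0=2/3$:
\begin{align*}
F_0&=(\text{quadratic in }y)+\beta_0^2P_0\,v^{10}+O(v^{11})\,,\\
F_1&=(\text{linear in }y)+\beta_0P_1\,v^5+O(v^6)\,,\\
F_2&=(\text{constant})+P_2\log y+O(v)\,,\\
F_j&=(\text{constant})\cdot\log v+\beta_0^{2-j}P_j\,v^{10-5j}+O(v^{11-5j})\qquad(j\geq3)\,.
\end{align*}
The error terms are Laurent series in $v$. Formula \eqref{taylor} becomes
$$\log\Phi_+=\pi_*\sum_j(1+\mu)^{2-j}F_j\big(y+\alpha+9\log(1+\mu)\big)\,,$$
where $F_j$ is viewed as a function of $y$ and expanded by Taylor's formula.

Three kinds of terms are treated separately. The polynomials in $y$ in the first three lines contribute an invertible power series $h(y)$ as a factor of $\Phi_+$. The undifferentiated logarithm in $F_2$ contributes the factor $v^\delta$. The undifferentiated logarithms for $j\geq3$ sum to $\varrho_+\log v=0$.

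To study the other terms, give a class of codimension $r$ times $\mathbf{p}^\sigma v^e$ the \emph{weight}
$$e+5r-|\sigma|\,.$$
Weights add under multiplication. Consider a term obtained from a monomial $v^{10-5j+i}$ in $F_j$, with $\log y$ counted as $v^0$. Suppose the term contains $\mathbf{p}^\sigma$ and $b$ factors of $\mu$. The monomial is then differentiated $\sum\sigma_a+b'$ times for some $b'\leq b$. So
$$e=10-5j+i-4\sum\sigma_a-4b'\,,\qquad r=\sum\sigma_ad_a+b+j-2\,.$$
The weight is $i+5b-4b'$. It is nonnegative and vanishes only if $i=b=0$.

The terms of weight 0 are therefore exactly the terms of $\gamma$, each multiplied by $v^{|\sigma|-5r}$ and by
$$\beta_0^{2-j}=\beta_0^{\sum\sigma_ad_a-r}\,.$$
After exponentiating, we find
$$\big[h^{-1}\Phi_+\big]_{r,\sigma}
=\beta_0^{\sum\sigma_ad_a-r}\ v^{\delta+|\sigma|-5r}\,\Big([\exp(\gamma)]_{r,\sigma}+O(v)\Big)\,.$$

The pair $(r,\sigma)$ is admissible exactly when $\delta+|\sigma|-5r=-4(l+1)$ for an integer $l\geq0$. Apply Proposition \ref{third} with $g=y^lh^{-1}$. Since $dy=4v^3dv$, the $(r,\sigma)$ component of the form has at most a simple pole. Its residue is a nonzero multiple of $[\exp(\gamma)]_{r,\sigma}$, which therefore vanishes in $A^*(B)/\I$.

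The order $o$ of truncation was arbitrary, so Theorem \ref{general} is proven. Theorem \ref{main} follows by Lemma \ref{ideal}. \qed

\section{Consequences}\label{cons}

\subsection{Nontriviality}
For $\sigma=0$ and $r>0$, the relation is $\kappa[P_{r+2}]$ plus products of $\kappa$ classes of smaller positive codimension.

\begin{Proposition}\label{nonzero}
For $j\geq3$, every monomial of degree $j$ occurs in $P_j(-k,-c)$ with a strictly negative coefficient.
\end{Proposition}

\begin{proof}
A function of positive variables is \emph{completely monotone} if each derivative of order $i\geq0$ has sign $(-1)^i$ or vanishes. Such functions are closed under sums, products, restriction to diagonals, and $-\nabla_\eta$. They are also closed under the operation
$$g\ \longmapsto\ -\frac{g(\eta)-g(\xi)}{\eta^2-\xi^2}
=\frac{-1}{\eta+\xi}\int_0^1g'\big(t\eta+(1-t)\xi\big)\,dt\,,$$
where $\xi$ is a new variable or the constant 1.

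Replace $(k,c)$ by $(-k,-c)$, and multiply $V_j(\eta,J)$ and $R_j(\eta,J)$ by $(-1)^{|J|}$. The initial functions then have completely monotone coefficients as polynomials in $k,c$. Every term of the recursion is obtained from them by the operations above. Hence all coefficients of all terms are completely monotone, and no cancellation occurs.

Every monomial of the correct degree occurs in $V_1(\eta)$ and $V_2(\eta)$. Suppose the same holds below degree $j\geq3$. The products $V_1V_{j-1}$ and $V_2V_{j-2}$ then show that each coefficient of $R_j(\eta)$ is positive and strictly decreasing. So every monomial occurs in $R_j(1)$ and in $V_j(\eta)$. Since $2-j<0$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{gen}}
Write
$$\delta+14+\ell=4m\,,\qquad0\leq\ell\leq3\,.$$
By Noether's inequality, $m\geq1$. Let $f$ be a monomial in $k,c$ of degree $r+2$ with $r\geq\delta+14$. Then $\deg f\geq4m-1$. By removing $m-1$ factors of degree 3 or 4, we can write
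$$f(K,c_2)=\alpha_1\cdots\alpha_m$$
with monomials $\alpha_i$ of codimension at least 3.

Take $\alpha=pK+\sum p_i\alpha_i$ and $\mathbf{p}^\sigma=p^\ell p_1\cdots p_m$. Then
$$|\sigma|=5(r+2)-4m+\ell=5r-\delta-4\,,$$
so $(r,\sigma)$ is admissible.

Each term of $[\exp(\gamma)]_{r,\sigma}$ is a product of $\kappa$ classes. A factor containing some $\alpha_i$ has positive codimension. If a term has only one factor of positive codimension, that factor contains all the $\alpha_i$, and by degree it is $\kappa[f]$. The other factors come from the terms of $\gamma$ of codimension 0, whose sum is $K^2(p/6+p^2/216)$. The total coefficient of $\kappa[f]$ is therefore
$$\frac1{405}\,\prod_{i=0}^{m-1}\Big(\frac52-i\Big)\cdot
\Big[\exp\Big(\frac{K^2p}{6}+\frac{K^2p^2}{216}\Big)\Big]_{p^\ell}\,,$$
which is nonzero since $K^2>0$. By Theorem \ref{general}, $\kappa[f]$ is congruent modulo $\I$ to a polynomial in $\kappa$ classes of smaller codimension. Induction on $r$ completes the proof. \qed

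\end{document}
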